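\documentclass[12pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Zippin's embedding theorem without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every reflexive Banach space, of any density, is isometric to a subspace of a reflexive space with a monotone transfinite basis, and hence with the metric approximation property. The subspaces of spaces with a shrinking transfinite basis turn out to be exactly the weakly compactly generated Asplund spaces. In the separable case, these results are due to Zippin and, in the isometric form, to Kurka.
\end{abstract}
\maketitle

A family $(e_\theta)_{\theta<\eta}$ in a Banach space, indexed by an ordinal $\eta$, is called a \emph{transfinite basis} if every vector is, in a unique way, the sum of a transfinite series $\sum_{\theta<\eta}a_\theta e_\theta$ (details are given below). This is the usual substitute for a Schauder basis in non-separable spaces, and it implies the approximation property.

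Answering a question of A.~Pe\l czy\'nski, M.~Zippin \cite{zippin} embedded every separable reflexive space into a reflexive space with a basis, and every space with a separable dual into a space with a shrinking basis. Other proofs were found by N.~Ghoussoub, B.~Maurey and W.~Schachermayer \cite{gms} and by Th.~Schlumprecht \cite{schlumprecht}, whose construction preserves the Szlenk index. O.~Kurka \cite{kurka} noticed that the interpolation step in \cite{gms} does not distort the given space. Consequently, the embedding can be made isometric and the basis monotone. Further isometric results were obtained by C.~S.~Barroso \cite{barroso}.

These results concern separable spaces, and one may ask what is true in general. Does every reflexive space embed into a reflexive space with a transfinite basis, or at least with the approximation property? Which spaces embed into a space with a shrinking transfinite basis? We know of no answer in the literature. The non-separable embedding theorem of J.~Lopez-Abad \cite{lopezabad} provides superspaces with the approximation property, but these are $\mathcal{L}_\infty$-spaces and so are not reflexive. We combine Kurka's observation with an induction on the density and answer both questions.

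\begin{theorem} \label{thmmain}
{\rm (1)} Every weakly compactly generated Asplund space $X$ is isometric to a subspace of a space $E$ with a shrinking monotone transfinite basis.

{\rm (2)} Every reflexive space $X$ is isometric to a subspace of a reflexive space $E$ with a monotone transfinite basis.

In both cases, one can arrange that $E$ has the same density as $X$ and that every operator from $X$ to a space $C(S)$, with $S$ compact, extends to $E$ with the same norm.
\end{theorem}

The assumption in (1) is also necessary. Indeed, a space with a shrinking transfinite basis is weakly compactly generated and Asplund, and the conjunction of these two properties passes to subspaces (see \cite[Theorem~6.3]{hmvz}).

The theorem has two immediate consequences. The first one does not mention bases.

\begin{corollary} \label{cormap}
Every reflexive space is isometric to a subspace, and also to a quotient, of a reflexive space with the metric approximation property.
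\end{corollary}

The second one is a factorization result. Its isomorphic version for the Cantor set goes back to \cite{gms}.

\begin{corollary} \label{corfactor}
Let $S$ be a compact space and $T:X\to C(S)$ a weakly compact operator. Then $T=BA$ for some operators $A:X\to E$ and $B:E\to C(S)$, where $E$ is a reflexive space with a monotone transfinite basis and $\|A\|\|B\|=\|T\|$.
\end{corollary}

For separable $X$, the monotone basis in \cite{kurka} has length $\omega$. The literal analogue of this statement fails at the first uncountable density, so the length in Theorem~\ref{thmmain} cannot be required to be a cardinal.

\begin{proposition} \label{proplength}
There is a space isomorphic to $\ell_2(\omega_1)$ which is not isometric to a subspace of any space with a monotone transfinite basis of length $\omega_1$.
\end{proposition}

A general Asplund space need not embed into any space with a transfinite basis. Such a basis gives a continuous linear injection into some $c_0(\Gamma)$, and thus an equivalent strictly convex norm, while R.~Haydon \cite{haydon} constructed an Asplund space with no such norm. One can still ask for an Asplund superspace with the bounded approximation property. Here we have only a partial answer, and we leave the case of larger densities open. It involves the dominating number $\mathfrak{d}$, which equals the continuum under Martin's axiom.

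\begin{theorem} \label{thmasplund}
Every Asplund space of density less than $\mathfrak{d}$ is isometric to a subspace of an Asplund space with the bounded approximation property.
\end{theorem}

We now fix the terminology. Banach spaces are real and non-zero, and intervals of ordinals carry the order topology. A transfinite basis of \emph{length} $\eta$ in $E$ can be described by its partial sum operators. These are bounded projections $R_\xi$, $\xi\leq\eta$, such that
$$ R_0=0,\qquad R_\eta=I,\qquad R_\xi R_\zeta=R_{\min\{\xi,\zeta\}}, $$
the map $\xi\mapsto R_\xi y$ is continuous for every $y\in E$, and every difference $R_{\theta+1}-R_\theta=e_\theta^*\otimes e_\theta$ has rank one. If the differences have rank at most one, we get a basis by leaving out repeated projections. The basis is \emph{monotone} if $\|R_\xi\|\leq 1$ for all $\xi$. It is \emph{shrinking} if $\xi\mapsto R_\xi^*y^*$ is norm continuous for every $y^*\in E^*$, or equivalently, if the functionals $e^*_\theta$ span a dense subspace of $E^*$.

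A \emph{shrinking Markushevich basis} of $X$ is a biorthogonal system $(x_\gamma,x_\gamma^*)_{\gamma\in\Gamma}$ whose two halves span norm dense subspaces of $X$ and $X^*$. The cardinality of $\Gamma$ is then at most the density of $X$. A space has such a system if and only if it is weakly compactly generated and Asplund (see \cite{fabian87} and \cite[Theorem~6.3]{hmvz}). This includes all reflexive spaces.

Let $Z$ be a Banach space and let $W\subset B_Z$ be closed, convex and symmetric. Denote by $\|\cdot\|_k$ the Minkowski functional of $2^kW+2^{-k}B_Z$, which is an equivalent norm on $Z$, and put
$$ \|z\|_Y=\frac1c\Big(\sum_{k=1}^\infty\|z\|_k^2\Big)^{1/2},\qquad\text{where }\ c=\Big(\sum_{k=1}^\infty(2^k+2^{-k})^{-2}\Big)^{1/2}<1. $$
We call $Y=\{z\in Z:\|z\|_Y<\infty\}$ the \emph{interpolation space of $(Z,W)$}. Up to the factor $1/c$, this is the space of Davis, Figiel, Johnson and Pe\l czy\'nski. By \cite[Lemma~1]{dfjp}, it is a Banach space, it is reflexive if $W$ is weakly compact, and the inclusion $j:Y\to Z$ has an injective second adjoint. The last property means that $j^*(Z^*)$ is norm dense in $Y^*$. The definition also gives
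\begin{equation} \label{eqball}
B_Y\subset 2^kW+2^{1-k}B_Z,\qquad k\in\mathbb{N}.
\end{equation}

Part (i) of the next lemma is Kurka's observation \cite[Lemma~4]{kurka}. A related isometric form of the interpolation scheme appears in \cite{lno}. Part (ii) is standard.

\begin{lemma} \label{leminterp}
{\rm (i)} We have $W\subset B_Y\subset B_Z$. In particular, if $X$ is a subspace of $Z$ with $B_X\subset W$, then the norms of $Y$ and $Z$ agree on $X$.

{\rm (ii)} Let $(T_i)$ be a net of operators on $Z$ with $\|T_i\|\leq a$ and $T_i(W)\subset aW$. Then every $T_i$ acts on $Y$ with norm at most $a$. If $y\in Y$ and $T_iy\to0$ in $Z$, then $T_iy\to0$ in $Y$.
\end{lemma}

\begin{proof}
The set $2^kW+2^{-k}B_Z$ lies between $(2^k+2^{-k})W$ and $(2^k+2^{-k})B_Z$, and (i) follows by summing over $k$. In (ii), we have $\|T_iy\|_k\leq a\|y\|_k$ for all $k$. Hence the tails of the series $\sum_k\|T_iy\|_k^2$ are small uniformly in $i$, and each single term tends to $0$ if $T_iy\to0$ in $Z$.
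\end{proof}

The induction will be carried out on a non-linear object, and the space $E$ will be built only at the end. Let $K=B_{X^*}$ with the weak$^*$ topology, and regard the elements of $X$ as functions on $K$. By a \emph{$C$-path for $X$ of length $\eta$} we mean a family of weak$^*$-to-weak$^*$ continuous maps $\psi_\xi:K\to X^*$, $\xi\leq\eta$, with the following properties.

(a) $\psi_0(t)=0$, $\psi_\eta(t)=t$ and $\|\psi_\xi(t)\|\leq C\|t\|$ for all $t\in K$ and $\xi\leq\eta$.

(b) For every $\theta<\eta$, the range of $\psi_{\theta+1}-\psi_\theta$ lies in a one-dimensional subspace of $X^*$.

(c) For every $t\in K$, the map $\xi\mapsto\psi_\xi(t)$ is norm continuous.

(d) For every $x\in X$, the map $\xi\mapsto x\circ\psi_\xi$ is continuous from $[0,\eta]$ to $C(K)$.

We start with the separable case. The splitting into small steps of rank one is borrowed from A.~Pe\l czy\'nski \cite{pelczynski}.

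\begin{lemma} \label{lemsep}
If $X^*$ is separable, then $X$ has a $C$-path of length $\omega$ for some $C$.
\end{lemma}

\begin{proof}
Take an equivalent norm $|\cdot|$ on $X$ whose dual norm is locally uniformly rotund (see \cite[Theorem~II.2.6]{dgz}). The dual norm is then strictly convex, and
\begin{equation} \label{eqkadec}
t_i\to t \text{ weak}^* \text{ and } \limsup|t_i|\leq|t| \quad\text{imply}\quad |t_i-t|\to0.
\end{equation}
Let $F_1\subset F_2\subset\cdots$ be non-zero finite-dimensional subspaces of $X$ with dense union. For $v\in F_n^*$, let $\Lambda_nv\in X^*$ be the unique extension of $v$ with $|\Lambda_nv|=|v|$. The map $\Lambda_n$ is positively homogeneous. It is also norm continuous: if $v_i\to v$, then $\Lambda_nv$ is the only possible weak$^*$ cluster point of $(\Lambda_nv_i)$, and \eqref{eqkadec} applies. By \eqref{eqkadec} again, $\Lambda_n(t|_{F_n})\to t$ in norm for every $t\in X^*$.

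Using a partition of unity on the unit sphere of $F_n^*$, we find a continuous positively homogeneous map $\Lambda_n'$ with values in a finite-dimensional subspace of $X^*$ such that $|\Lambda_n'v-\Lambda_nv|\leq|v|/n$. Put
$$ \phi_0=0,\qquad \phi_n(t)=\Lambda_n'(t|_{F_n}). $$
These maps are weak$^*$-to-norm continuous, $|\phi_n(t)|\leq2|t|$, and $\phi_n(t)\to t$ in norm. For $x\in F_n$ we have $|\langle\phi_n(t)-t,x\rangle|\leq|t||x|/n$. Therefore $x\circ\phi_n\to x$ uniformly on $K$ for every $x\in X$.

The map $\delta_n=\phi_{n+1}-\phi_n$ takes values in a space of some finite dimension $d\geq1$. By Auerbach's lemma, the identity of this space is a sum $A_1+\dots+A_d$ of rank one operators of norm one. Let $N=(n+1)d$. We pass from $\phi_n$ to $\phi_{n+1}$ by adding the maps
$$ N^{-1}A_1\delta_n,\ \dots,\ N^{-1}A_d\delta_n $$
one at a time, and running through this list $N$ times. At the point $t$, every intermediate map differs from a fixed convex combination of $\phi_n$ and $\phi_{n+1}$ by at most
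$$ \frac dN\,|\delta_n(t)|\leq\frac{4|t|}{n+1}. $$
Enumerate the maps obtained for $n=0,1,2,\dots$ in their natural order as $\psi_0,\psi_1,\dots$, and let $\psi_\omega(t)=t$. Then $|\psi_k(t)|\leq6|t|$, and (a)--(d) hold with a suitable $C$.
\end{proof}

Each step of the induction will triple the constant, and these losses would be unbounded below the density $\aleph_\omega$. The following lemma removes them at the cost of a longer path.

\begin{lemma} \label{lemconst}
If $X$ has a $C$-path of length $\eta$, then it has a $1$-path of length $\eta\cdot\omega$.
\end{lemma}

\begin{proof}
We may assume that $C>1$. Let $r=1-1/C$ and define
$$ \psi'_{\eta\cdot k+\zeta}(t)=(1-r^k)\,t+\frac{r^k}{C}\,\psi_\zeta(t),\qquad k=0,1,2,\dots,\quad\zeta\leq\eta. $$
The definition is consistent, because the right-hand side equals $(1-r^{k+1})t$ for $\zeta=\eta$. Put $\psi'_{\eta\cdot\omega}(t)=t$. We have
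$$ \|\psi'_{\eta\cdot k+\zeta}(t)\|\leq\|t\|\qquad\text{and}\qquad\|\psi'_{\eta\cdot k+\zeta}(t)-t\|\leq2r^k. $$
The first estimate gives (a), and the second one gives (c) and (d) at $\eta\cdot\omega$. The remaining conditions are inherited from $(\psi_\zeta)$.
\end{proof}

\begin{lemma} \label{lempath}
If $X$ has a shrinking Markushevich basis $(x_\gamma,x^*_\gamma)_{\gamma\in\Gamma}$, then $X$ has a $1$-path whose length has cardinality at most $\max\{|\Gamma|,\aleph_0\}$.
\end{lemma}

\begin{proof}
We proceed by induction on $\kappa=|\Gamma|$. For countable $\Gamma$, we use Lemmas~\ref{lemsep} and~\ref{lemconst}. Let $\kappa$ be uncountable.

We first recall the closing-off argument of Amir and Lindenstrauss \cite{amirlind}. Call $A\subset\Gamma$ \emph{good} if the coordinate projection onto $A$ has norm at most one on the linear span of the vectors $x_\gamma$. Every rational linear combination $x$ of these vectors is normed by the span of $\{x^*_\gamma:\gamma\in N(x)\}$ for some countable $N(x)\subset\Gamma$. A set $A$ is good as soon as it contains $N(x)$ for all such $x$ supported in $A$. Thus every $A$ lies in a good set of cardinality at most $\max\{|A|,\aleph_0\}$. The union of a chain of good sets is good as well. So there are strictly increasing good sets $A_\alpha$, $\alpha\leq\kappa$, such that $A_0=\emptyset$, $A_\kappa=\Gamma$, $|A_\alpha|<\kappa$ for $\alpha<\kappa$, and $A_\lambda=\bigcup_{\alpha<\lambda}A_\alpha$ for limit $\lambda$.

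Let $P_\alpha$ be the projection on $X$ corresponding to $A_\alpha$. The maps $\alpha\mapsto P_\alpha x$ and $\alpha\mapsto P_\alpha^*t$ are norm continuous for $x=x_\gamma$ and $t=x_\gamma^*$, and hence for all $x\in X$ and $t\in X^*$. Put
$$ X_\alpha=(P_{\alpha+1}-P_\alpha)X, $$
and let $D_\alpha$ be $P_{\alpha+1}-P_\alpha$ considered as an operator from $X$ to $X_\alpha$. Then $\|D_\alpha\|\leq2$. The pairs $(x_\gamma,x_\gamma^*|_{X_\alpha})$ with $\gamma\in A_{\alpha+1}\setminus A_\alpha$ form a shrinking Markushevich basis of $X_\alpha$. By the induction hypothesis, $X_\alpha$ has a $1$-path $(\psi^\alpha_\zeta)_{\zeta\leq\eta_\alpha}$ with $|\eta_\alpha|\leq\kappa$.

Consider the ordinal sums $\sigma_\alpha=\sum_{\beta<\alpha}\eta_\beta$ and $\eta=\sigma_\kappa$, so that $|\eta|\leq\kappa$. Define $\psi_\eta(t)=t$ and
$$ \psi_{\sigma_\alpha+\zeta}(t)=P_\alpha^*t+D_\alpha^*\,\psi^\alpha_\zeta(t|_{X_\alpha}),\qquad\alpha<\kappa,\quad\zeta\leq\eta_\alpha. $$
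Since $D_\alpha^*(t|_{X_\alpha})=P_{\alpha+1}^*t-P_\alpha^*t$, the definition is consistent and $\psi_{\sigma_\alpha}(t)=P_\alpha^*t$ for all $\alpha\leq\kappa$. The maps are weak$^*$ continuous and satisfy (b), as well as (a) with $C=3$. Conditions (c) and (d) hold on every interval $[\sigma_\alpha,\sigma_{\alpha+1}]$. It remains to check them at $\sigma_\lambda$ for a limit ordinal $\lambda\leq\kappa$.

Let $\alpha<\lambda$, $\xi\in[\sigma_\alpha,\sigma_{\alpha+1}]$, $t\in K$ and $x\in X$. As $\|t|_{X_\alpha}\|\leq\|P^*_{\alpha+1}t-P^*_\alpha t\|$, we have
\begin{align*}
\|\psi_\xi(t)-P_\lambda^*t\|&\leq\|P_\alpha^*t-P_\lambda^*t\|+2\|P_{\alpha+1}^*t-P_\alpha^*t\|,\\
|\langle\psi_\xi(t)-P_\lambda^*t,x\rangle|&\leq\|P_\alpha x-P_\lambda x\|+\|P_{\alpha+1}x-P_\alpha x\|.
\end{align*}
Both right-hand sides tend to $0$ as $\alpha\to\lambda$, and the second one does not depend on $t$. So we have a $3$-path, and Lemma~\ref{lemconst} completes the step.
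\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
In both cases, Lemma~\ref{lempath} provides a $1$-path $(\psi_\xi)_{\xi\leq\eta}$ for $X$ with $|\eta|$ at most the density of $X$. Let $L=[0,\eta]\times K$. We define operators $J:X\to C(L)$ and $R_\xi:C(L)\to C(L)$ by
$$ Jx(\zeta,t)=\langle\psi_\zeta(t),x\rangle,\qquad R_\xi g(\zeta,t)=g(\min\{\xi,\zeta\},t). $$
The function $Jx$ is continuous by (d), and $J$ is an isometry by (a). The operators $R_\xi$ are contractions with $R_\xi R_\zeta=R_{\min\{\xi,\zeta\}}$ and $R_\eta=I$. The map $\xi\mapsto R_\xi g$ is norm continuous, because $g(\min\{\xi,\zeta\},t)$ is a continuous function on the compact space $[0,\eta]\times L$. Following the scheme of \cite{gms} and \cite{kurka}, we put
$$ W_0=\bigcup_{\xi\leq\eta}R_\xi J(B_X),\qquad W=\overline{\mathrm{co}}\,W_0, $$
and we let $E$ be the interpolation space of $(C(L),W)$. Since $J(B_X)\subset W\subset B_{C(L)}$, Lemma~\ref{leminterp}(i) shows that $J$ is an isometry from $X$ into $E$.

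Every $R_\xi$ leaves $W$ invariant. By Lemma~\ref{leminterp}(ii), these operators are contractions on $E$, and $\xi\mapsto R_\xi y$ is continuous into $E$ for every $y\in E$. By \eqref{eqball}, $E$ lies in the closed linear span of $W_0$ in $C(L)$. As $R_0J=0$, we get $R_0=0$ on $E$. Let $\theta<\eta$, and let $u\in X^*$ span a subspace containing the range of $\psi_{\theta+1}-\psi_\theta$. The operator $(R_{\theta+1}-R_\theta)J$ vanishes on $\ker u$, so it has rank at most one. Its range contains $(R_{\theta+1}-R_\theta)W_0$, and therefore also $(R_{\theta+1}-R_\theta)E$. Thus the projections $R_\xi$ define a monotone transfinite basis of $E$. In particular, $E$ has the same density as $X$.

(1) We prove that the basis is shrinking. By density, it is enough to consider functionals $y^*=j^*\mu$, where $\mu$ is a measure on $L$. For a limit ordinal $\lambda\leq\eta$, the net $(R^*_\xi y^*)_{\xi<\lambda}$ converges weak$^*$ to $R^*_\lambda y^*$, so we only need to know that it is norm Cauchy. For this, it suffices to show that $\|\Delta_n^*y^*\|\to0$ whenever $\xi_1<\xi_2<\cdots$ and $\Delta_n=R_{\xi_{n+1}}-R_{\xi_n}$.

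For any $w_n\in W_0$ and $(\zeta,t)\in L$, we have
$$ |\Delta_nw_n(\zeta,t)|\leq\sup_{\xi_n\leq\xi\leq\xi_{n+1}}\|\psi_\xi(t)-\psi_{\xi_n}(t)\|. $$
The right-hand side is at most $2$, and it tends to $0$ by (c) applied at the ordinal $\sup_n\xi_n$. Lebesgue's theorem gives $\mu(\Delta_nw_n)\to0$. Hence $\sup_{w\in W}|\mu(\Delta_nw)|\to0$. By \eqref{eqball},
$$ \|\Delta_n^*y^*\|\leq2^k\sup_{w\in W}|\mu(\Delta_nw)|+2^{2-k}\|\mu\| $$
for every $k$, and the claim follows.

(2) Let $X$ be reflexive. By (c), for every $(\zeta,t)\in L$, the function
$$ (x,\xi)\mapsto R_\xi Jx(\zeta,t)=\langle\psi_{\min\{\xi,\zeta\}}(t),x\rangle $$
is continuous on the compact space $(B_X,w)\times[0,\eta]$. So the bounded set $W_0\subset C(L)$ is compact in the topology of pointwise convergence. It is weakly compact by Grothendieck's theorem, and so is $W$ by Krein's theorem. Consequently, $E$ is reflexive.

Finally, let $T:X\to C(S)$ have norm one. The map $s\mapsto T^*\delta_s$ is continuous from $S$ to $K$. The formula
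$$ \widetilde Ty(s)=y(\eta,T^*\delta_s) $$
defines an operator $\widetilde T:E\to C(S)$ with $\widetilde TJ=T$, and $\|\widetilde T\|\leq1$ because $B_E\subset B_{C(L)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormap}]
A space with a transfinite basis has the approximation property. Indeed, by induction on $\xi$, every $R_\xi$ can be approximated by finite rank operators uniformly on compact sets; at a limit ordinal $\lambda$, we use that $R_\xi\to R_\lambda$ uniformly on such sets. By a theorem of Grothendieck (see \cite[Section~VIII.4]{diesteluhl}), a reflexive space with the approximation property has the metric approximation property, and so does its dual. It remains to apply Theorem~\ref{thmmain}(2) to the given space and to its dual.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfactor}]
Assume that $\|T\|=1$, and let $Y$ be the interpolation space of $(C(S),\overline{T(B_X)})$. This space is reflexive. By Lemma~\ref{leminterp}(i), both $T:X\to Y$ and the inclusion $j:Y\to C(S)$ have norm at most one. Using Theorem~\ref{thmmain}(2), we embed $Y$ isometrically into a suitable space $E$ and extend $j$ to an operator $B$ with the same norm.
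\end{proof}

\begin{proof}[Proof of Proposition \ref{proplength}]
Let $H$ and $H_\alpha$, $\alpha<\omega_1$, be copies of the Euclidean plane. Let $X$ be their $\ell_2$-sum with the equivalent norm
$$ \|(z,(w_\alpha))\|=\max_{|u|=1}\Big(|\langle z,u\rangle|+\Big(\sum_\alpha\langle w_\alpha,u\rangle^2\Big)^{1/2}\Big). $$
On $H\oplus H_\alpha$, this norm equals $\max\{|z+w|,|z-w|\}$. So the norm of a functional $(a,b)$ on this subspace is $\frac12(|a+b|+|a-b|)$. If this number is at most one and $|a|=1$, then equality holds in the triangle inequality $|2a|\leq|a+b|+|a-b|$, and $b$ is a multiple of $a$.

Suppose that $X$ is a subspace of a space $E$ with a monotone basis of length $\omega_1$. For every $y\in E$, the continuous map $\xi\mapsto R_\xi y$ is eventually equal to $y$. Hence some $R_\xi$ with $\xi<\omega_1$ is the identity on $H$. A functional on $X$ vanishes on all but countably many of the planes $H_\alpha$. We can therefore fix $\alpha$ such that $e_\theta^*|_{H_\alpha}=0$ for all $\theta<\xi$, that is, $R_\xi|_{H_\alpha}=0$. We also fix a countable $\xi'>\xi$ such that $R_{\xi'}$ is the identity on $H_\alpha$.

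Let $u$ be a unit vector of the plane. The functional $(u,u)$ on $H\oplus H_\alpha$ has norm one, so it extends to some $y^*\in B_{E^*}$. For $\xi\leq\zeta\leq\xi'$, the restriction of $R_\zeta^*y^*$ to $H\oplus H_\alpha$ has the form $(u,b_\zeta)$ and has norm at most one. Thus $b_\zeta$ is a multiple of $u$. The map $\zeta\mapsto b_\zeta$ is continuous, $b_\xi=0$ and $b_{\xi'}=u$. So $b_{\theta+1}\neq b_\theta$ for some $\theta\in[\xi,\xi')$, and then $e_\theta^*|_{H_\alpha}$ is a non-zero multiple of $u$. This cannot happen for every $u$, as there are only countably many ordinals $\theta<\xi'$.
\end{proof}

For the last proof, recall that $\mathfrak{d}$ is the least size of a family of sequences of natural numbers such that every sequence of natural numbers is majorized by a member of the family. A pseudometric \emph{fragments} a compact space if every non-empty subset has non-empty relatively open subsets of arbitrarily small diameter. We use two known facts (see \cite{namioka}, \cite{stegall} and \cite[Chapter~1]{fabian}). First, if $X$ is Asplund, then the norm fragments $K=B_{X^*}$. Second, if $W\subset B_{C(K)}$ is closed, convex and symmetric and the pseudometric $\sup_{f\in W}|f(s)-f(t)|$ fragments $K$, then the interpolation space of $(C(K),W)$ is Asplund. The first step of the proof is inspired by N.~J.~Kalton's theorem \cite{kalton} that spaces with a separable dual are approximable.

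\begin{proof}[Proof of Theorem \ref{thmasplund}]
Let $X$ be the given space and $K=B_{X^*}$. The word Lipschitz will refer to the norm metric on $K$. Call an operator \emph{admissible} if it has the form
$$ Tf=\sum_{l=1}^pf(t_l)h_l, $$
where $t_l\in K$ and $(h_l)$ is a partition of unity formed by Lipschitz members of $C(K)$. The formula makes sense for all functions $f:K\to\mathbb{R}$, and we put
$$ \rho_T(s,t)=\sup\{|Tf(s)-Tf(t)|:f\text{ is $1$-Lipschitz on }K\}. $$
One may require $|f|\leq1$ in the supremum. So $\rho_T$ is continuous on $K\times K$ and $\rho_T\leq2$. Moreover, $\rho_T$ depends convexly on $T$.

\emph{Step 1.} Let $\Phi\subset C(K)$ be finite and $m\in\mathbb{N}$. Let $\mathcal{T}$ be the convex set of admissible operators with $\|Tf-f\|\leq1/m$ for all $f\in\Phi$. We claim that, for every $n$, some $T\in\mathcal{T}$ satisfies
\begin{equation} \label{eqalmost}
\rho_T(s,t)\leq\|s-t\|+1/n,\qquad s,t\in K.
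\end{equation}
For $T\in\mathcal{T}$ and a Radon probability $\mu$ on $K\times K$, let
$$ G(T,\mu)=\int\big(\rho_T(s,t)-\|s-t\|\big)\,d\mu(s,t). $$
This function is convex in $T$, and it is affine and weak$^*$ upper semicontinuous in $\mu$. By the minimax theorem \cite{fan}, it is enough to show that $\inf_TG(T,\mu)\leq0$ for each $\mu$.

Let $\nu$ be the sum of the two marginals of $\mu$, and let $\varepsilon>0$. Every set of positive $\nu$-measure contains a compact set of positive measure and of norm diameter at most $\varepsilon$; to see this, fragment the support of the restriction of $\nu$ to a compact subset of positive measure. By exhaustion, there are disjoint compact sets $C_1,\dots,C_q$ of diameter at most $\varepsilon$ whose union $M$ satisfies $\nu(K\setminus M)<\varepsilon$. Cover $K$ by finitely many non-empty basic weak$^*$ open sets $U_l$ such that each of them meets at most one $C_i$, and each $f\in\Phi$ oscillates by at most $1/m$ on each of them. Choose $t_l\in U_l$, taking $t_l\in M$ whenever possible. Every $U_l$ is the cozero set of a non-negative Lipschitz member of $C(K)$, and normalizing these functions gives a Lipschitz partition of unity. The resulting operator $T$ belongs to $\mathcal{T}$, and $|Tf-f|\leq\varepsilon$ on $M$ for every $1$-Lipschitz $f$. Hence $G(T,\mu)\leq4\varepsilon$, and the claim is proved.

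\emph{Step 2.} Fix a dense subset of $C(K)$ of cardinality less than $\mathfrak{d}$, which exists by the Stone--Weierstrass theorem. Let $i=(\Phi,m)$ run over the directed set of pairs in which $\Phi$ is a finite part of this subset. For all $i$ and $n$, choose $T_{i,n}$ by Step~1. There are non-decreasing functions $N_i:\mathbb{N}\to\mathbb{N}$ such that $T_{i,n}f$ is $(N_i(n)/n)$-Lipschitz whenever $|f|\leq1$.

There are fewer than $\mathfrak{d}$ sequences of the form $N_i(1),N_i(N_i(1)),\dots$, so some sequence $n_1,n_2,\dots$ is majorized by none of them. Put $n_0=1$. Enlarging the terms, we may assume that $n_{k+1}\geq4n_k$. For every $i$, there is $k\geq0$ with $n_{k+1}>N_i(n_k)$, since otherwise the sequence would be majorized by the iterates of $N_i$. For such a $k$, we put $T_i=T_{i,n_k}$. Then $T_if\to f$ uniformly for every $f\in C(K)$.

\emph{Step 3.} Define
$$ \varphi(r)=2\sum_{k=0}^\infty2^{-k}\min\{1,n_kr\},\qquad r\geq0, $$
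and
$$ W=\{f\in B_{C(K)}:|f(s)-f(t)|\leq\varphi(\|s-t\|)\text{ for all }s,t\in K\}. $$
The function $\varphi$ is continuous, concave and non-decreasing, $\varphi(0)=0$, and $\varphi(r)\geq r$ on $[0,2]$. Hence $B_X\subset W$. The interpolation space $Y$ of $(C(K),W)$ is Asplund by the two facts recalled above, and it contains $X$ isometrically by Lemma~\ref{leminterp}(i). We will show that $T_i(W)\subset8W$. By Lemma~\ref{leminterp}(ii), the finite rank operators $T_i$ then have norm at most $8$ on $Y$ and converge pointwise to the identity of $Y$, which finishes the proof.

Let $T=T_i=T_{i,n_k}$, $f\in W$ and $r=\|s-t\|$. If $r\leq1/n_{k+1}$, then
$$ |Tf(s)-Tf(t)|\leq\frac{n_{k+1}}{n_k}\,r\leq2^{-k}n_{k+1}r\leq\varphi(r). $$
Let $r>1/n_{k+1}$ and put $a=r+1/n_k$. By concavity, $\varphi(d)\leq\varphi(a)+\varphi(a)d/a$ for all $d\geq0$. So the $(\varphi(a)/a)$-Lipschitz function
$$ g(v)=\inf_{u\in K}\Big(f(u)+\frac{\varphi(a)}{a}\|v-u\|\Big) $$
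satisfies $0\leq f-g\leq\varphi(a)$. By \eqref{eqalmost}, $|Tg(s)-Tg(t)|\leq\varphi(a)$. It follows that
$$ |Tf(s)-Tf(t)|\leq2\varphi(a)\leq2\varphi(r)+2\varphi(1/n_k). $$
The growth of $(n_k)$ gives $\varphi(1/n_k)\leq6\cdot2^{-k}$, while $\varphi(r)\geq2\cdot2^{-k}$. Thus $|Tf(s)-Tf(t)|\leq8\varphi(r)$. Since also $\|Tf\|\leq1$, we obtain $Tf\in8W$.
\end{proof}

\end{document}
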